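\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bern}{\mathcal{B}}
\newcommand{\lap}{\mathcal{M}}
\newcommand{\alt}{\mathcal{A}}
\newcommand{\op}{\mathcal{O}}
\newcommand{\sch}{\mathfrak{S}}
\newcommand{\ph}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\ol}[1]{\overline{#1}}
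\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title[Lévy processes with multiply monotone jumps]{Fluctuation theory for Lévy processes with multiply monotone jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kwaśnicki, the Wiener--Hopf factors of a Lévy process with completely monotone jumps, as well as certain ratios and products of them, are complete Bernstein functions of the temporal variable. We prove a version of this result for every finite order $n$: if the Lévy density is $n$-monotone on both half-lines, then all these functions are Bernstein functions with $n$-monotone Lévy measures, and the Lévy measures of the bi-variate ladder processes are $n$-monotone jointly in time and space. Conversely, $n$-monotonicity of the jumps of ladder times, for every choice of the drift, characterises this class of processes. The corresponding statement is false for every non-integer order. The proof combines a determinantal form of Spitzer's identity with positivity of double Schubert polynomials.
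\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article is concerned with the space-time Wiener--Hopf factors $\kappa^+(\tau, \xi)$ and $\kappa^-(\tau, \xi)$ of a one-dimensional Lévy process $X_t$, and with the way in which they reflect the shape of its Lévy density. If $X_t$ has completely monotone jumps, then they are complete Bernstein functions of $\xi$, as shown by Rogers~\cite{bib:r83}. Kwaśnicki proved in~\cite[Theorem~1.1]{bib:k19} that in this case the factors, and also suitable ratios and products, are complete Bernstein functions of $\tau$. His proof depends on the holomorphic extension of the characteristic exponent, and so it uses all derivatives of the Lévy density at once. Our aim is to show that monotonicity in fact passes from space to time one derivative at a time, with no loss of order.

Let $n \in \{0, 1, \ldots, \infty\}$. A Radon measure $\mu$ on $(0, \infty)$, or its density, is \emph{$n$-monotone} if $(-1)^j \mu^{(j)} \ge 0$ in the sense of distributions for all integers $j$ with $0 \le j \le n$. A Lévy process has \emph{$n$-monotone jumps} if its Lévy measure $\nu(dx)$ and the mirror image $\nu(-dx)$ are $n$-monotone on $(0, \infty)$. We write $\bern_n$ for the class of Bernstein functions with $n$-monotone Lévy measure, so that $\bern_\infty$ consists of complete Bernstein functions. The function $\kappa^\circ(\tau)$ below is defined in~\eqref{eq:f}, and it differs from $1$ only for compound Poisson processes.

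\begin{theorem}
\label{thm:main}
Let $n \in \{1, 2, \ldots, \infty\}$, and let $X_t$ be a Lévy process with $n$-monotone jumps; killing at a constant rate is allowed.
\begin{enumerate}[label=\rm (\alph*)]
\item\label{it:a} The factors $\kappa^\pm(\tau, \xi)$ belong to $\bern_n$ as functions of $\tau$ for every $\xi \ge 0$, and as functions of $\xi$ for every $\tau \ge 0$.
\item\label{it:b} The Lévy measures $\pi^\pm(dt, dx)$ of the bi-variate ladder processes satisfy
\[
 (-\partial_t)^i (-\partial_x)^j \pi^\pm \ge 0 \quad \text{in } (0, \infty)^2 \qquad \text{whenever } i + j \le n .
\]
\item\label{it:c} If $0 \le \xi_1 \le \xi_2$, then $\kappa^\pm(\tau, \xi_1) / \kappa^\pm(\tau, \xi_2)$ belong to $\bern_n$ as functions of $\tau$.
\item\label{it:d} If $\xi, \eta \ge 0$, then $\kappa^+(\tau, \xi) \kappa^-(\tau, \eta)$ and $\kappa^\circ(\tau) \kappa^+(\tau, \xi) \kappa^-(\tau, \eta)$ belong to $\bern_n$ as functions of $\tau$.
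\end{enumerate}
\end{theorem}

For $n = \infty$ this recovers all statements about the variable $\tau$ in~\cite[Theorem~1.1]{bib:k19}. At the other end of the scale, the case $n = 1$ covers every Lévy measure which is unimodal with mode $0$, and in particular every self-decomposable process. Our second result shows that Theorem~\ref{thm:main} is optimal in three respects.

\begin{theorem}
\label{thm:sharp}
\begin{enumerate}[label=\rm (\alph*)]
\item\label{it:s:a} Let $n \in \{1, 2, \ldots, \infty\}$. A Lévy process $X_t$, possibly killed, has $n$-monotone jumps if and only if for every $b \in \R$ the ladder time exponents $\kappa^\pm(\tau, 0)$ of the process $X_t - b t$ belong to $\bern_n$.
\item\label{it:s:b} For every non-integer $\alpha > 0$ there is a Lévy process with $\alpha$-monotone jumps (see Definition~\ref{def:frac}) and $\xi > 0$ such that the Lévy measure of $\tau \mapsto \kappa^+(\tau, \xi)$ is not $\alpha$-monotone.
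\item\label{it:s:c} For every finite $n \ge 1$ there is a Lévy process with $n$-monotone jumps and $0 < \tau_1 < \tau_2$ such that $\xi \mapsto \kappa^+(\tau_1, \xi) / \kappa^+(\tau_2, \xi)$ is not even in $\bern_1$.
\end{enumerate}
\end{theorem}

For $n = \infty$, part~\ref{it:s:a} is a converse to the temporal part of Kwaśnicki's theorem. Part~\ref{it:s:c} concerns the only assertion of that theorem which is absent from Theorem~\ref{thm:main}, and it shows that this assertion has no counterpart of finite order.

Section~\ref{sec:levy} recalls the necessary fluctuation identities, states further results on the supremum and on the process killed outside a half-line, and outlines the argument. Multiply monotone functions are the subject of Section~\ref{sec:mono}. The central computation, for random walks with exponential steps, occupies Section~\ref{sec:exp}, and it is applied to general random walks in Section~\ref{sec:rw}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Section~\ref{sec:xwh}. The proof of one algebraic lemma is postponed until Section~\ref{sec:proof}.

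Before~\cite{bib:k19}, complete monotonicity in time was known for symmetric processes with increasing characteristic exponent~\cite{bib:kmr13}, for processes with one-sided completely monotone jumps~\cite{bib:bkkk14}, and, in the two-sided case, under a balance condition~\cite{bib:k13}; an early result of this type for the $M/G/1$ queue is due to Keilson~\cite{bib:k78}. The methods of~\cite{bib:k19} have since led to generalised eigenfunction expansions in the half-line~\cite{bib:k22} and for Toeplitz matrices~\cite{bib:kw26}, always under the assumption of complete monotonicity. We are not aware of earlier results of finite order $n$ in the temporal variable.

The spatial variable is much easier to handle. The statement about $\xi$ in Theorem~\ref{thm:main}\ref{it:a} is a consequence of Vigon's \emph{équation amicale inversée}~\cite{bib:v02}, and it is included for completeness. Likewise, for $n = \infty$ part~\ref{it:b} can be deduced from~\cite{bib:k19} and the space-time version of Vigon's equation due to Doney and Kyprianou~\cite{bib:dk06}. Our main external tools are Spitzer's identity~\cite{bib:s56}, Williamson's representation of multiply monotone functions~\cite{bib:w56}, and the pipe dream formula for double Schubert polynomials~\cite{bib:bb93,bib:fk96}.

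A few words about notation. We write $e_\xi(x) = e^{-\xi x}$, and $x_+^\beta$ stands for $x^\beta \ind_{(0, \infty)}(x)$. The coefficient of $s^k$ in a power series $F$ is $[s^k] F$. For a sequence $a_k$ we put $D a_k = a_k - a_{k + 1}$. Divided differences are denoted by $P[x, y] = (P(x) - P(y)) / (x - y)$, with $P[x, x] = P'(x)$, and $\Delta(x_1, \ldots, x_k) = \prod_{i < j} (x_j - x_i)$. Empty products and empty determinants are equal to $1$.

\section{Background on fluctuation theory}
\label{sec:levy}

\subsection{Lévy processes}

Our general references are~\cite{bib:b96,bib:s99}. We adopt the normalisation of~\cite{bib:k19}: for $\tau, \xi \ge 0$,
\begin{equation}
\label{eq:f}
\begin{aligned}
 \kappa^\pm(\tau, \xi) & = \exp\biggl(\int_0^\infty \ex\bigl[e^{-t} - e^{-\tau t - \xi |X_t|} ; \, \pm X_t > 0\bigr] \frac{dt}{t}\biggr) , \\
 \kappa^\circ(\tau) & = \exp\biggl(\int_0^\infty (e^{-t} - e^{-\tau t}) \pr(X_t = 0) \, \frac{dt}{t}\biggr) .
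\end{aligned}
\end{equation}
The functions $\kappa^\pm$ are the Laplace exponents of the bi-variate ladder processes. Thus, $\kappa^\pm(\tau, \xi)$ is the sum of an affine function with non-negative coefficients and the integral of $1 - e^{-\tau t - \xi x}$ with respect to $\pi^\pm(dt, dx)$. Killing $X_t$ at rate $c$ has the effect of replacing $\tau$ by $\tau + c$ in $\kappa^\pm$ and $\kappa^\circ$, and multiplying these functions by positive constants.

Suppose that $X_t$ is not killed, and let $\ex e^{i \xi X_t} = e^{-t f(\xi)}$. Since $\min\{1, x^2\}$ is bounded by a multiple of $\int_0^1 (1 - \cos \xi x) d\xi$, there is an absolute constant $C$ such that
\begin{equation}
\label{eq:moment}
 \ex \min\{1, X_t^2\} \le C t \sup\{|f(\xi)| : |\xi| \le 1\} .
\end{equation}

\subsection{Spitzer--Baxter formulae}

Let $S_k$ be a random walk with $S_0 = 0$ and step density $g$. Write $M_k = \max_{j \le k} S_j$, $I_k = -\min_{j \le k} S_j$ and $R_k = S_k + I_k$. By time reversal, $(M_k, M_k - S_k)$ has the same law as $(R_k, I_k)$. For $0 < s < 1$ and $\xi \ge 0$ let
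\[
 K^\pm(s, \xi) = \exp\biggl(-\sum_{k = 1}^\infty \frac{s^k}{k} \, \ex\bigl[e^{-\xi |S_k|} ; \, \pm S_k > 0\bigr]\biggr) , \qquad g^\pm_\xi(x) = \int_0^\infty e^{-\xi r} g(\pm(x + r)) dr .
\]
We use two classical identities, see~\cite{bib:s56} and~\cite[Chapter~XVIII]{bib:f71}:
\begin{align}
\label{eq:spitzer}
 \sum_{k = 0}^\infty s^k \, \ex e^{-\xi R_k - \eta I_k} & = \frac{1}{K^+(s, \xi) K^-(s, \eta)} , \\
\label{eq:baxter}
 \sum_{k = 0}^\infty s^{k + 1} \ex\bigl[g^+_\xi(-S_k) ; \, M_k = 0\bigr] & = 1 - K^+(s, \xi) .
\end{align}
The left-hand side of~\eqref{eq:baxter} is the joint transform of the first ascending ladder epoch and height. For $\ph, \psi \in L^2(0, \infty)$ we define
\[
 a_k(\ph, \psi) = \int_0^\infty \ph(x) \ex\bigl[\psi(x + S_k) ; \, x > I_k\bigr] dx = \ex \int_0^\infty \ph(r + I_k) \psi(r + R_k) dr
\]
and $G(\ph, \psi) = \sum_{k \ge 0} s^k a_k(\ph, \psi)$. Then $|a_k(\ph, \psi)| \le \|\ph\|_2 \|\psi\|_2$, and for $\xi, \eta > 0$ formula~\eqref{eq:spitzer} reads
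\begin{equation}
\label{eq:green}
 G(e_\eta, e_\xi) = \frac{1}{(\xi + \eta) K^+(s, \xi) K^-(s, \eta)} .
\end{equation}

Let $X_t$ be the compound Poisson process with rate $\Lambda$ and jump density $g$. Conditioning on the number of jumps in~\eqref{eq:f}, we find positive constants $c_\pm$, $c_\circ$ such that
\begin{equation}
\label{eq:cp}
 \kappa^\pm(\tau, \xi) = c_\pm K^\pm(s, \xi) , \qquad \kappa^\circ(\tau) = \frac{c_\circ}{s} , \qquad \text{where } s = \frac{\Lambda}{\Lambda + \tau} .
\end{equation}

\subsection{Further monotonicity results}

The next theorem is proved together with Theorem~\ref{thm:main}. Its second part extends complete monotonicity of $t \mapsto \ex \exp(-\xi \ol{X}_t)$, established in~\cite[Corollary~2.1]{bib:k19}. As usual, $\ol{X}_t$ and $\ul{X}_t$ are the supremum and the infimum of the process over $[0, t]$.

\begin{theorem}
\label{thm:sup}
Let $n \in \{1, 2, \ldots, \infty\}$, and suppose that $X_t$ has $n$-monotone jumps and is not killed.
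\begin{enumerate}[label=\rm (\alph*)]
\item If $\ph, \psi \in L^2(0, \infty)$ are $n$-monotone, then so is
\[
 t \mapsto \int_0^\infty \ph(x) \ex\bigl[\psi(x + X_t) ; \, x + \ul{X}_t > 0\bigr] dx .
\]
\item If $h$ is continuous on $[0, \infty)$ and $(n + 1)$-monotone, then $t \mapsto \ex h(\ol{X}_t)$ is $(n + 1)$-monotone.
\end{enumerate}
\end{theorem}

\begin{corollary}
If the service time in an $M/G/1$ queue has an $n$-monotone density, $n \ge 1$, then the (possibly defective) length $T$ of the busy period also has an $n$-monotone density.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the arrival rate, and let $Z_t$ be the amount of work that arrives up to time $t$. For $X_t = t - Z_t$, the function $\kappa^+(\tau, 0)$ is a constant multiple of $\tau + \Lambda (1 - \ex e^{-\tau T})$, and Theorem~\ref{thm:main}\ref{it:a} applies.
\end{proof}

\subsection{Outline of the proof}

Everything is derived from the inequality $D^n a_k(\ph, \psi) \ge 0$ for $n$-monotone $g(\pm x)$, $\ph$ and $\psi$. The left-hand side is a multilinear expression in $\ph$, $\psi$ and finitely many copies of $g$, so it is determined by its values on exponential functions. These values form a rational function of the exponents. Positivity of this rational function would only settle the completely monotone case, because an $n$-monotone function is a limit of \emph{signed} combinations of exponentials. We show that after division by the $n$-th powers of all exponents, it becomes the Laplace transform of a non-negative measure. This means that $D^n a_k(\ph, \psi)$ is the integral of a product of $n$-th derivatives, each multiplied by $(-1)^n$, with respect to that measure.

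To this end, we first write the rational function as a single determinant. We then expand the determinant into a sum, over all orderings of the steps, of products of two smaller determinants, one for the positive steps and one for the negative steps. Each of these turns out to be a positive combination of double Schubert polynomials.

\section{Multiply monotone functions}
\label{sec:mono}

\subsection{Definitions and basic properties}

By Williamson's theorem~\cite{bib:w56}, for $\alpha = n \in \{1, 2, \ldots\}$ a Radon measure on $(0, \infty)$ is $n$-monotone if and only if it has a density of the form
\begin{equation}
\label{eq:will}
 c + \int_{(0, \infty)} (y - x)_+^{\alpha - 1} m(dy) ,
\end{equation}
with $c \ge 0$ and a non-negative Radon measure $m$.

\begin{definition}
\label{def:frac}
For real $\alpha > 0$, a Radon measure on $(0, \infty)$ is \emph{$\alpha$-monotone} if it has a density of the form~\eqref{eq:will}. A bounded sequence $a_k$, $k \ge 0$, is \emph{$n$-monotone} if $D^j a_k \ge 0$ for all $k \ge 0$ and $0 \le j \le n$.
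\end{definition}

For integer $n$, the class of $n$-monotone measures is closed under vague limits, mixtures, shifts to the left and, by the Leibniz rule, multiplication by $e^{-c x}$ with $c \ge 0$. A finite point-wise limit of Bernstein functions is a Bernstein function, and the Lévy measures converge vaguely on $(0, \infty)$; see~\cite[Chapter~3]{bib:ssv12}. Hence $\bern_n$ is closed under such limits.

For a bounded sequence $a_k$ and $\Lambda > 0$, let $\hat{a}(t) = e^{-\Lambda t} \sum_k a_k (\Lambda t)^k / k!$. Then $-\hat{a}' = \Lambda \widehat{D a}$, and so $\hat{a}$ is $n$-monotone whenever $a_k$ is. With $s = \Lambda / (\Lambda + \tau)$ we have
\begin{equation}
\label{eq:poisson}
 \sum_{k = 0}^\infty a_k s^{k + 1} = \Lambda \int_0^\infty e^{-\tau t} \hat{a}(t) dt .
\end{equation}

\begin{lemma}
\label{lem:poisson}
Suppose that $a_k$ is $n$-monotone, $d \ge 0$, and the function $c + d \tau - \sum_k a_k s^{k + 1}$ is non-negative for $\tau > 0$. Then this function belongs to $\bern_n$.
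\end{lemma}

\begin{proof}
Letting $\tau \to 0^+$ we get $c' = c - \sum_k a_k \ge 0$. By~\eqref{eq:poisson}, the function is equal to $c' + d \tau + \Lambda \int_0^\infty (1 - e^{-\tau t}) \hat{a}(t) dt$.
\end{proof}

\subsection{Exponential sums}

An \emph{exponential sum} is a finite linear combination of functions $e_\xi$, $\xi > 0$, with real coefficients of arbitrary signs. By $\lap$ we denote the class of functions on $(0, \infty)^d$ which are Laplace transforms of non-negative measures on $[0, \infty)^d$. This class is closed under sums and products, and it contains the reciprocal of every non-zero affine function with non-negative coefficients.

\begin{lemma}
\label{lem:transfer}
If $H \in \lap$ and $h_i = \sum_\xi c_i(\xi) e_\xi$, $i = 1, \ldots, d$, are $n$-monotone exponential sums, with $n$ finite, then
\[
 \sum_{\xi_1, \ldots, \xi_d} H(\xi_1, \ldots, \xi_d) \prod_{i = 1}^d c_i(\xi_i) \xi_i^n \ge 0 .
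\]
\end{lemma}

\begin{proof}
The sum is the integral of $\prod_i (-1)^n h_i^{(n)}(x_i)$ with respect to the measure whose Laplace transform is $H$.
\end{proof}

\begin{lemma}
\label{lem:dense}
Let $1 \le n < \infty$ and $p \in \{1, 2\}$. Every $n$-monotone function in $L^p(0, \infty)$ is a limit in $L^p(0, \infty)$ of $n$-monotone exponential sums.
\end{lemma}

\begin{proof}
In~\eqref{eq:will} we have $c = 0$. The map $y \mapsto (y - x)_+^{n - 1}$ is continuous with values in $L^p(0, \infty)$, and its norm grows polynomially. After truncating and discretising $m$, it is enough to consider $m = \delta_y$. Let $\thet = y^{-1} \log 2$, and let $m_N$ be the probability measure with density proportional to $(e^{-\thet r} - e^{-2 \thet r})^N$. Since $e^{-\thet r} - e^{-2 \thet r}$ has a unique maximum at $r = y$, the measures $m_N$ converge weakly to $\delta_y$, and their tails are uniformly exponentially small. The functions~\eqref{eq:will} with $m = m_N$ are the required exponential sums.
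\end{proof}

\subsection{Approximation of Lévy processes}

Fix a finite $n \ge 1$. We call a probability density $g$ on $\R$ \emph{simple} if $g(x)$ and $g(-x)$ are $n$-monotone exponential sums on $(0, \infty)$. In this case
\begin{equation}
\label{eq:simple}
 g(x) = \sum_\ro m_\ro |\ro| e^{-\ro x} \ind_{(0, \infty)}(\ro x) ,
\end{equation}
where $\ro$ runs over a finite subset of $\R \setminus \{0\}$, and $m_\ro \in \R$. A compound Poisson process with a simple jump density is also called simple.

\begin{lemma}
\label{lem:approx}
If $X_t$ has $n$-monotone jumps and is not killed, then there are simple processes $X_t^N$ which converge to $X_t$ in law in the Skorokhod space, and whose factors $\kappa^\pm(\tau, \xi)$, $\kappa^\circ(\tau)$ converge to those of $X_t$ for all $\tau > 0$ and $\xi \ge 0$.
\end{lemma}

\begin{proof}
Consider the weak closure of the set of laws of simple processes at time $1$. It is closed under convolutions. By Lemma~\ref{lem:dense} it contains the compound Poisson laws with $n$-monotone jumps; for these we choose approximations with Lévy densities convergent in $L^1(\R)$. It contains point masses and centred Gaussian laws, which arise from multiples of the Lévy densities $N^2 e^{-N |x|} \ind_{(0, \infty)}(\pm x)$ and $N^3 e^{-N |x|}$. Finally, the functions $\nu(x + \eps \sign x)$ are integrable, $n$-monotone on both sides, and they increase almost everywhere to the Lévy density $\nu(x)$ as $\eps \to 0^+$. Therefore, the law of $X_1$ is in this closure.

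Convergence at time $1$ implies convergence in the Skorokhod space~\cite[Corollary~VII.3.6]{bib:js03} and locally uniform convergence of characteristic exponents. By~\eqref{eq:moment}, the expectations in~\eqref{eq:f} are bounded by $|e^{-t} - e^{-\tau t}| + C e^{-\tau t} \sqrt{t}$, uniformly in $N$. They converge for almost every $t$: if $X_t$ is a compound Poisson process, then $X_t^N$ converges in total variation, and otherwise $\pr(X_t = 0) = 0$ for almost every $t$. It remains to use dominated convergence.
\end{proof}

\section{Random walks with exponential steps}
\label{sec:exp}

Let $\mathbf{e}_1, \mathbf{e}_2, \ldots$ be independent standard exponential random variables. For a bounded continuous function $\chi$ on $\R$ and $\ro_1, \ldots, \ro_k \in \R \setminus \{0\}$, define
\[
 B_\chi(\ro_1, \ldots, \ro_k) = \sum_\sigma \prod_{C} \ex \chi\biggl(\sum_{j \in C} \frac{\mathbf{e}_j}{\ro_j}\biggr) ,
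\]
where $\sigma$ runs over permutations of $\{1, \ldots, k\}$, and $C$ over the cycles of $\sigma$. This is a continuous function of $\ro_1, \ldots, \ro_k$. If the step density is given by~\eqref{eq:simple}, then the exponential formula and multilinearity give
\begin{equation}
\label{eq:cycle}
 k! \, [s^k] \exp\biggl(\sum_{j = 1}^\infty \frac{s^j}{j} \, \ex \chi(S_j)\biggr) = \sum_{\ro_1, \ldots, \ro_k} m_{\ro_1} \cdots m_{\ro_k} B_\chi(\ro_1, \ldots, \ro_k) .
\end{equation}

\subsection{A determinantal formula}

\begin{lemma}
\label{lem:det}
If $\ro_1, \ldots, \ro_k$ are distinct and $u_j = \ex \chi(\mathbf{e}_j / \ro_j)$, then
\begin{equation}
\label{eq:det}
 B_\chi(\ro_1, \ldots, \ro_k) = \frac{\det\bigl(\ro_j^m (m + u_j)\bigr)_{1 \le j \le k, \, 0 \le m < k}}{\Delta(\ro_1, \ldots, \ro_k)} .
\end{equation}
\end{lemma}

\begin{proof}
For an arbitrary vector $u$ put
\[
 p_C(u) = \sum_{j \in C} u_j \prod_{l \in C \setminus \{j\}} \frac{\ro_l}{\ro_l - \ro_j} ,
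\]
and let $B_K(u) = \sum_\sigma \prod_C p_C(u)$, with the sum over permutations of a set $K$. If $v_l = \ro_l / (\ro_l - z)$, then $p_C(v) = \prod_{l \in C} v_l$ by the partial fraction decomposition. Read as an identity for characteristic functions, this shows that $B_\chi = B_K(u)$ for $K = \{1, \ldots, k\}$ and $u$ as in the statement. Since $p_C$ is linear, it also shows that
\begin{equation}
\label{eq:shift}
 B_K(u + \thet v) = \sum_{C \subseteq K} \thet (\thet + 1) \cdots (\thet + |C| - 1) \biggl(\prod_{l \in C} v_l\biggr) B_{K \setminus C}(u) .
\end{equation}

We prove by induction that $B_K(u)$ is equal to the right-hand side of~\eqref{eq:det}, denoted by $\tilde{B}_K(u)$, for every $u$. This is clear for $k \le 1$. Let $k \ge 2$, and fix $u$ and $\ro_2, \ldots, \ro_k$. Both expressions are rational functions of $\ro_1$, bounded at infinity, with at most simple poles at $\ro_2, \ldots, \ro_k$. It suffices to compare their values at $0$ and their residues.

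Let $\ro_1 = 0$ and $K' = K \setminus \{1\}$. Then $p_C(u) = u_1$ whenever $1 \in C$, and by~\eqref{eq:shift} with $z = 0$ and $\thet = 1$,
\[
 B_K(u) = u_1 \sum_{C \subseteq K'} |C|! \, B_{K' \setminus C}(u) = u_1 B_{K'}(u + 1) .
\]
Expansion along the first row gives $\tilde{B}_K(u) = u_1 \tilde{B}_{K'}(u + 1)$.

By symmetry, we only need the residue at $\ro_2$. Let $z = \ro_2$ and $K'' = K \setminus \{1, 2\}$. For $C \subseteq K''$, the limit of $(\ro_2 - \ro_1) p_{C \cup \{1, 2\}}(u)$ as $\ro_1 \to z$ is $z (u_1 - u_2) \prod_{l \in C} v_l$, and there are $(|C| + 1)!$ cycles on $C \cup \{1, 2\}$. Hence, by~\eqref{eq:shift},
\[
 \lim_{\ro_1 \to z} (\ro_2 - \ro_1) B_K(u) = z (u_1 - u_2) B_{K''}(u + 2 v) .
\]
The $j$-th row in~\eqref{eq:det} consists of the numbers $\ro_j P'(\ro_j) + u_j P(\ro_j)$ for $P(x) = 1, x, \ldots, x^{k - 1}$. We may replace these polynomials by $1$, $x - z$ and $(x - z)^2 x^m$, $0 \le m < k - 2$. For $\ro_1 = \ro_2 = z$ the matrix becomes block triangular. The first block has determinant $z (u_1 - u_2)$, and the second one has entries $(\ro_l - z)^2 \ro_l^m (m + u_l + 2 v_l)$. Thus $(\ro_2 - \ro_1) \tilde{B}_K(u)$ converges to $z (u_1 - u_2) \tilde{B}_{K''}(u + 2 v)$, which completes the induction.
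\end{proof}

From now on $\xi, \eta > 0$, and $\chi$ is the function
\[
 \chi(x) = e^{-\xi x} \quad \text{for } x \ge 0 , \qquad \chi(x) = e^{\eta x} \quad \text{for } x \le 0 .
\]
We put $\omega_j(z) = z + \xi$ if $\ro_j > 0$, and $\omega_j(z) = z - \eta$ if $\ro_j < 0$, so that $u_j = \ro_j / \omega_j(\ro_j)$. An index $j$ is called positive or negative according to the sign of $\ro_j$.

\subsection{Expansion over arrangements}

By the \emph{alternant} of functions $F_1, \ldots, F_N$ at points $x_1, \ldots, x_N$ we mean the ratio $\det(F_m(x_l)) / \Delta(x_1, \ldots, x_N)$. It does not depend on the order of the points.

Fix $0 \le n \le k$. An \emph{arrangement} is an ordering of $\{1, \ldots, k\}$, written as
\[
 (i_n, \ldots, i_1, j_1, \ldots, j_{k - n}) .
\]
Given an arrangement, we attach a function to every index:
\begin{align*}
 F_{i_r}(z) & = \Bigl(1 + \frac{\xi}{z}\Bigr) \prod_{l < r} \Bigl(\frac{1}{z} - \frac{1}{\ro_{i_l}}\Bigr) , & F_{j_r}(z) & = (z + \xi) \prod_{l < r} (z - \ro_{j_l}) && \text{(positive index),} \\
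 F_{i_r}(z) & = \frac{1}{z} \prod_{l < r} \Bigl(\frac{1}{z} + \frac{1}{\ro_{i_l}}\Bigr) , & F_{j_r}(z) & = \prod_{l < r} (z + \ro_{j_l}) && \text{(negative index).}
\end{align*}
List the functions with positive indices in the order of the arrangement, and insert the constant $1$ between the $F_{i_r}$ and the $F_{j_r}$. Let $\alt_+$ be the alternant of this list at the points $\eta$ and $\ro_j$, $j$ positive. Let $\alt_-$ be the alternant of the functions with negative indices, again in the order of the arrangement, at the points $|\ro_j|$, $j$ negative. Finally, let $Z$ be the product of $\ro_i + |\ro_j|$ over all positive $i$ and negative $j$.

\begin{proposition}
\label{prop:arr}
If $\eta, \ro_1, \ldots, \ro_k$ are distinct, then
\begin{equation}
\label{eq:arr}
 (-1)^n B_{\chi - n}(\ro_1, \ldots, \ro_k) = \frac{\eta^n}{Z} \prod_{j = 1}^k \frac{|\ro_j|^{n + 1}}{|\omega_j(\ro_j)|} \sum_{\textup{arrangements}} \frac{\alt_+ \alt_-}{|\ro_{i_1} \cdots \ro_{i_n}|} .
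\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: change of basis.}
The entry $\ro_j^m (m - n + u_j)$ is equal to $\ro_j^{n + 1} / \omega_j(\ro_j)$ times the derivative of $\omega_j(z) z^{m - n}$ at $\ro_j$. For a Laurent polynomial $P$ put $T_j P(z) = \omega_j(z) P[z, \eta]$, and let
\[
 (P_1, \ldots, P_k) = (z^{-n}, \ldots, z^{-1}, z, \ldots, z^{k - n}) .
\]
The functions $P_m[z, \eta]$ are obtained from $z^{-n}, \ldots, z^{k - n - 1}$ by a linear map with two triangular blocks, whose diagonal entries are $-1 / \eta$ ($n$ times) and $1$. Thus, by Lemma~\ref{lem:det},
\begin{equation}
\label{eq:w}
 (-1)^n B_{\chi - n} = \eta^n \prod_{j = 1}^k \frac{\ro_j^{n + 1}}{\omega_j(\ro_j)} \, \frac{W}{\Delta(\ro_1, \ldots, \ro_k)} , \qquad W = \det\bigl((T_l P_m)'(\ro_l)\bigr)_{l, m} .
\end{equation}

\emph{Step 2: a sum over orderings.}
Let $L_j P \in \R^k$ be the vector whose $l$-th coordinate is $(T_j P)[\ro_l, \ro_j]$ if $\ro_l$ and $\ro_j$ have the same sign, and $0$ otherwise. We claim that
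\begin{equation}
\label{eq:order}
 W = \sum_\sigma \det(L_{\sigma(1)} P_1, \ldots, L_{\sigma(k)} P_k) .
\end{equation}
Expand each determinant as a sum over permutations $\sigma'$ of the rows, and substitute $\sigma = \thet \sigma'$. The right-hand side becomes $\sum_\thet \det((L_{\thet(l)} P_m)_l)_{l, m}$, and the term with $\thet$ equal to the identity is $W$. If $\thet$ maps some index to one of the opposite sign, then the matrix has a zero row. If $\thet$ has a non-trivial cycle $C$ of indices of equal signs, then $T_l$ is the same for all $l \in C$, and the sum $\sum_{l \in C} (\ro_l - \ro_{\thet(l)}) (L_{\thet(l)} P)_l$ telescopes to zero. The rows are therefore linearly dependent, and~\eqref{eq:order} follows.

\emph{Step 3: Newton polynomials.}
For a set $J$ of $r$ indices, consider the element of the exterior algebra
\[
 \Theta_J(Q_1, \ldots, Q_r) = \sum L_{j_1} Q_1 \wedge \ldots \wedge L_{j_r} Q_r ,
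\]
where the sum is over all orderings of $J$. It is multilinear and alternating in $Q_1, \ldots, Q_r$, and it vanishes if one of these is constant. Hence in $\Theta_J(z, \ldots, z^r)$ we may replace $z^r$ by $\prod_{j \in J} (z - \ro_j)$. We then group the terms according to $j_r$, and repeat this for $J \setminus \{j_r\}$, and so on. The same can be done with $1 / z$ in place of $z$. Grouping the terms of~\eqref{eq:order} according to the set $\{\sigma(1), \ldots, \sigma(n)\}$, we obtain
\begin{equation}
\label{eq:newton}
 W = \sum_{\text{arrangements}} \det(L_{i_n} \tilde{Q}_n, \ldots, L_{i_1} \tilde{Q}_1, L_{j_1} Q_1, \ldots, L_{j_{k - n}} Q_{k - n}) ,
\end{equation}
where now $Q_r(z) = \prod_{l \le r} (z - \ro_{j_l})$ and $\tilde{Q}_r(z) = \prod_{l \le r} (1 / z - 1 / \ro_{i_l})$.

Write $h(z) = P[z, \ro_j]$. If $j$ and $l$ are negative, then $T_j P = P - P(\eta)$, and so $(L_j P)_l = h(\ro_l)$. If they are positive, then $T_j P = P - P(\eta) + (\xi + \eta) P[z, \eta]$, and so $(L_j P)_l = ((z + \xi) h)[\ro_l, \eta]$. Furthermore,
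\[
 Q_r[z, \ro_{j_r}] = Q_{r - 1}(z) , \qquad \tilde{Q}_r[z, \ro_{i_r}] = -\frac{\tilde{Q}_{r - 1}(z)}{z \ro_{i_r}} .
\]
Consequently, in a row $l$ of the same sign, the columns of~\eqref{eq:newton} indexed by $i_r$ and $j_r$ have entries
\begin{align*}
 & -\ro_{i_r}^{-1} F_{i_r}[\ro_l, \eta] && \text{and} && F_{j_r}[\ro_l, \eta] && \text{(positive index),} \\
 & (-1)^r |\ro_{i_r}|^{-1} F_{i_r}(|\ro_l|) && \text{and} && (-1)^{r - 1} F_{j_r}(|\ro_l|) && \text{(negative index).}
\end{align*}

\emph{Step 4: signs.}
Fix a term of~\eqref{eq:newton} and divide it by $\Delta(\ro_1, \ldots, \ro_k)$. The quotient does not change when the indices are relabelled, so we may assume that the arrangement is $(1, \ldots, k)$. The determinant is then the product of the determinants of the positive block and the negative block. Let $N$ be the number of negative indices, and let $N'$ be the number of pairs $m < m'$ with $m$ positive and $m'$ negative. Then
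\[
 \Delta(\ro_1, \ldots, \ro_k) = (-1)^{N' + N (N - 1) / 2} \Delta_+ \Delta_- Z ,
\]
where $\Delta_\pm$ are the Vandermonde determinants of the numbers $|\ro_m|$ for indices of the given sign.

The determinant of the positive block is $\Delta_+ \alt_+$ divided by the product of the positive $\ro_{i_r}$. To see this, subtract in $\alt_+$ the row of $\eta$ from the other rows, and move the constant column to the front; this produces one minus sign for every positive $i_r$. In the negative block, the sign in front of the column at position $m$ is $(-1)^{m - 1 - n}$ in both cases, and the sum of $m - 1$ over negative $m$ is $N' + N (N - 1) / 2$. The quotient is therefore equal to
\[
 \frac{(-1)^{n N} \alt_+ \alt_-}{Z \, |\ro_{i_1} \cdots \ro_{i_n}|} .
\]
The sign of the product in~\eqref{eq:w} is also $(-1)^{n N}$, and~\eqref{eq:arr} follows.
\end{proof}

\subsection{Positivity}

The following lemma describes both $\alt_+$ and $\alt_-$. All of $\alpha_l$, $\beta_l$, $\gamma_l$, $\eta$, $b_l$, $c_l$ are treated as indeterminates. The proof is given in Section~\ref{sec:proof}.

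\begin{lemma}
\label{lem:key}
Let $0 \le \mu_1 \le \ldots \le \mu_p$ and $0 \le \lambda_1 \le \ldots \le \lambda_q$ be integers, and let
\[
 E_r(z) = \prod_{l \le \mu_r} \Bigl(b_l + \frac{c_l}{z}\Bigr) \prod_{l < r} \Bigl(\frac{1}{z} - \frac{1}{\alpha_l}\Bigr) , \qquad H_r(z) = \prod_{l \le \lambda_r} (z + \gamma_l) \prod_{l < r} (z - \beta_l) .
\]
Let $\alt$ be either the alternant of $E_p, \ldots, E_1, H_1, \ldots, H_q$ at $\alpha_1, \ldots, \alpha_p, \beta_1, \ldots, \beta_q$, or the alternant of $E_p, \ldots, E_1, 1, H_1, \ldots, H_q$ at the same points and $\eta$. Then $\alt$ is a finite sum of terms, each of which is a product of:
\begin{enumerate}[label=\rm (\roman*)]
\item a monomial in the reciprocals of the points;
\item a monomial in the $b_l$ and $c_l$, of degree at most $p$ in each of them;
\item pairwise different factors $x + \gamma_l$, where $x$ is one of the points, and $l \le \lambda_r$ if $x = \beta_r$.
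\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm:exp}
Let $0 \le n \le k$, and fix the signs of $\ro_1, \ldots, \ro_k$. Then
\begin{equation}
\label{eq:exp}
 \frac{(-1)^n B_{\chi - n}(\ro_1, \ldots, \ro_k)}{(\xi + \eta) \, \xi^n \eta^n \, |\ro_1 \cdots \ro_k|^{n + 1}}
\end{equation}
belongs to $\lap$ as a function of $\xi, \eta, |\ro_1|, \ldots, |\ro_k|$.
\end{theorem}

\begin{proof}
By continuity we may assume that $\eta, \ro_1, \ldots, \ro_k$ are distinct. Let $\hat{Z} = (\xi + \eta) Z \prod_j |\omega_j(\ro_j)|$. This is the product of all sums $x + y$, where $x$ is $\eta$ or a positive $\ro_i$, and $y$ is $\xi$ or the modulus of a negative $\ro_j$. By Proposition~\ref{prop:arr}, it is enough to show that $\xi^{-n} \alt_+ \alt_- / \hat{Z}$ is in $\lap$ for every arrangement.

We apply Lemma~\ref{lem:key} to $\alt_+$. The $\alpha_l$ are the positive numbers among $\ro_{i_1}, \ro_{i_2}, \ldots$, and the $\beta_l$ are the positive numbers among $\ro_{j_1}, \ro_{j_2}, \ldots$, in this order. The pairs $(b_l, c_l)$ are $(1, \xi)$, followed by $(1 / |\ro_{i_r}|, 1)$ for negative $i_r$. The $\gamma_l$ are $\xi$, followed by $|\ro_{j_r}|$ for negative $j_r$. The lemma applies to $\alt_-$ in the same way, with the two signs exchanged, with $(b_1, c_1) = (0, 1)$, and with no $\xi$ among the $\gamma_l$.

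Multiply a term of $\alt_+$ by a term of $\alt_-$. The factors of types (i) and (ii) give a monomial in $1 / \eta$ and the $1 / |\ro_j|$, multiplied by a power of $\xi$ with exponent at most $n$. Every factor of type (iii) is one of the factors of $\hat{Z}$, and we claim that none occurs twice. Those that involve $\xi$ or $\eta$ can only come from $\alt_+$. Consider $\ro_i + |\ro_j|$, with $i$ positive and $j$ negative. If it comes from $\alt_+$, then $j = j_l$ for some $l$; if it comes from $\alt_-$, then $i = j_r$ for some $r$. If it came from both, the restriction in (iii) would give $l < r$ and $r < l$. This proves the claim.

After division by $\xi^n \hat{Z}$ we are thus left with a product of reciprocals of the variables and of sums of two variables, and such a product is in $\lap$.
\end{proof}

One more positivity result will be needed, for part~\ref{it:d} of Theorem~\ref{thm:main} only.

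\begin{lemma}
\label{lem:first}
Let $k \ge 1$, and fix $\xi$, $\eta$ and the signs of $\ro_1, \ldots, \ro_k$. Then
\[
 (-1)^k |\ro_1 \cdots \ro_k|^{-k} B_{1 - k - \chi}(\ro_1, \ldots, \ro_k)
\]
belongs to $\lap$ as a function of $|\ro_1|, \ldots, |\ro_k|$.
\end{lemma}

\begin{proof}
Let $y_j = 1 / \ro_j$. In the numerator and in the denominator of~\eqref{eq:det}, divide the $j$-th row by $\ro_j^{k - 1}$ and reverse the order of the columns. This gives
\[
 (-1)^k B_{1 - k - \chi} = \frac{\det\bigl(y_j^m (m + u_j)\bigr)_{1 \le j \le k, \, 0 \le m < k}}{\Delta(y_1, \ldots, y_k)} .
\]
The entries are $u_j V_m^+(|y_j|)$ for positive $j$ and $(-1)^m u_j V_m^-(|y_j|)$ for negative $j$, where $V_m^+(z) = (m + 1) z^m + m \xi z^{m + 1}$, and $V_m^-$ is the same polynomial with $\eta$ in place of $\xi$. Put the $N$ negative rows first and use the Laplace expansion along them. The sign attached to a set $J$ of columns is $(-1)^{N (N - 1) / 2} \prod_{m \in J} (-1)^m$. It cancels with the signs of the entries and the sign coming from $\Delta(y_1, \ldots, y_k)$, and so
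\[
 (-1)^k B_{1 - k - \chi} = u_1 \cdots u_k \prod_{\ro_i > 0 > \ro_j} \frac{\ro_i |\ro_j|}{\ro_i + |\ro_j|} \sum_{|J| = N} \alt_J^- \alt_J^+ .
\]
Here $\alt_J^-$ and $\alt_J^+$ are the alternants of $V_m^-$, $m \in J$, and of $V_m^+$, $m \notin J$, at the points $|y_j|$ with indices of the corresponding sign. By multilinearity, each of them is a non-negative combination of alternants of monomials with non-decreasing exponents, that is, of Schur polynomials and zeroes. Hence the sum is a polynomial in the $1 / |\ro_j|$ with non-negative coefficients. The remaining factors have denominators $|\ro_j| + \xi$, $|\ro_j| + \eta$ and $\ro_i + |\ro_j|$, and each $|\ro_j|$ appears in their numerators at most $k$ times.
\end{proof}

\section{Wiener--Hopf factorisation for random walks}
\label{sec:rw}

\subsection{Random walks in a half-line}

\begin{theorem}
\label{thm:rw}
Let $0 \le n < \infty$. If $g(x)$, $g(-x)$ and $\ph, \psi \in L^2(0, \infty)$ are $n$-monotone on $(0, \infty)$, then the sequence $a_k(\ph, \psi)$ is $n$-monotone.
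\end{theorem}

\begin{proof}
For $n = 0$ there is nothing to prove. Since the assumptions become weaker when $n$ decreases, it suffices to show that $D^n a_{k - n}(\ph, \psi) \ge 0$ for $k \ge n \ge 1$. The number $a_k(\ph, \psi)$ depends continuously on $g \in L^1(\R)$ and $\ph, \psi \in L^2(0, \infty)$. By Lemma~\ref{lem:dense}, we may assume that $g$ is simple and that $\ph$, $\psi$ are exponential sums.

We have $D^n a_{k - n} = (-1)^n [s^k] (1 - s)^n G$ and $(1 - s)^n = \exp(-n \sum_j s^j / j)$. By~\eqref{eq:green} and~\eqref{eq:cycle},
\[
 k! \, D^n a_{k - n}(e_\eta, e_\xi) = \sum_{\ro_1, \ldots, \ro_k} H(\xi, \eta, \ro_1, \ldots, \ro_k) \, \xi^n \eta^n \prod_{j = 1}^k (m_{\ro_j} |\ro_j|) |\ro_j|^n ,
\]
where $H$ is the function~\eqref{eq:exp}. Multiply this by the coefficient of $e_\eta$ in $\ph$ and the coefficient of $e_\xi$ in $\psi$, and sum over $\eta$ and $\xi$. The numbers $m_\ro |\ro|$ are the coefficients of the exponential sums $g(\pm x)$. Therefore, by Theorem~\ref{thm:exp} and Lemma~\ref{lem:transfer}, the terms with any fixed signs of $\ro_1, \ldots, \ro_k$ have a non-negative sum.
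\end{proof}

\subsection{Ratios and products of the factors}

If $g$ is simple, then $g_\xi^\pm$ are exponential sums, and they are $n$-monotone, being mixtures of shifts of $g(\pm x)$.

\begin{proposition}
\label{prop:rw}
Let $g$ be simple, $0 < \xi_1 \le \xi_2$ and $\xi, \eta > 0$. Then each of the functions
\[
 1 - \frac{K^+(s, \xi_1)}{K^+(s, \xi_2)} , \qquad 1 - K^+(s, \xi) K^-(s, \eta)
\]
has the form $\sum_{k \ge 0} b_k s^{k + 1}$ for an $n$-monotone sequence $b_k$.
\end{proposition}

\begin{proof}
We omit the argument $s$. Let $\alpha$ and $-\gamma$ run over the positive and the negative exponents in~\eqref{eq:simple}, so that $g_\xi^+ = \sum_\alpha m_\alpha \alpha (\alpha + \xi)^{-1} e_\alpha$. Letting $\xi \to \infty$ in~\eqref{eq:spitzer} and reversing time, we get $\sum_k s^k \ex[e^{\alpha S_k} ; M_k = 0] = 1 / K^-(\alpha)$. Thus~\eqref{eq:baxter} and its mirror image take the form
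\[
 1 - K^+(\xi) = \sum_\alpha \frac{A_\alpha}{\alpha + \xi} , \qquad 1 - K^-(\eta) = \sum_\gamma \frac{C_\gamma}{\gamma + \eta} ,
\]
where $A_\alpha = s m_\alpha \alpha / K^-(\alpha)$ and $C_\gamma = s m_{-\gamma} \gamma / K^+(\gamma)$. Together with~\eqref{eq:green}, this gives
\[
 1 - \frac{K^+(\xi_1)}{K^+(\xi_2)} = \frac{\xi_2 - \xi_1}{K^+(\xi_2)} \sum_\alpha \frac{A_\alpha}{(\alpha + \xi_1) (\alpha + \xi_2)} = (\xi_2 - \xi_1) s \, G(g_{\xi_1}^+, e_{\xi_2}) ,
\]
and the first assertion follows from Theorem~\ref{thm:rw}.

Next, by~\eqref{eq:green} and the identity $\xi + \eta = (\alpha + \xi) + (\gamma + \eta) - (\alpha + \gamma)$,
\begin{align*}
 & (\xi + \eta) s^2 G(g_\xi^+, g_\eta^-) = \sum_{\alpha, \gamma} \frac{(\xi + \eta) A_\alpha C_\gamma}{(\alpha + \xi) (\gamma + \eta) (\alpha + \gamma)} \\
 & \qquad = \sum_\gamma \frac{C_\gamma (1 - K^+(\gamma))}{\gamma + \eta} + \sum_\alpha \frac{A_\alpha (1 - K^-(\alpha))}{\alpha + \xi} - (1 - K^+(\xi)) (1 - K^-(\eta)) \\
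 & \qquad = 1 - K^+(\xi) K^-(\eta) - s (g_\xi^+(0) + g_\eta^-(0)) .
\end{align*}
For the second function we therefore have $b_{k + 1} = (\xi + \eta) a_k(g_\xi^+, g_\eta^-)$, and by Theorem~\ref{thm:rw} it remains to show that $D^j b_0 \ge 0$ for $j \le n$. With $k = j + 1$, formula~\eqref{eq:cycle} gives
\[
 D^j b_0 = (-1)^k [s^k] (1 - s)^j K^+(\xi) K^-(\eta) = \frac{(-1)^k}{k!} \sum_{\ro_1, \ldots, \ro_k} m_{\ro_1} \cdots m_{\ro_k} B_{1 - k - \chi}(\ro_1, \ldots, \ro_k) .
\]
Since $g(\pm x)$ are $j$-monotone, this is non-negative by Lemmas~\ref{lem:first} and~\ref{lem:transfer}.
\end{proof}

\section{Space-time Wiener--Hopf factors}
\label{sec:xwh}

\subsection{Monotonicity in time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to consider finite $n$. By symmetry, in parts~\ref{it:a}--\ref{it:c} we only treat $\kappa^+$. Since $\bern_n$ is closed under limits, we may assume that all fixed arguments are positive. In the first two steps $X_t$ is simple, and we use the notation of~\eqref{eq:cp}.

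\emph{Step 1: parts~\ref{it:a} and~\ref{it:b} for simple processes.}
Let $c_k(x) = \ex[g(x - S_k) ; M_k = 0]$ for $x > 0$. By~\eqref{eq:baxter}, \eqref{eq:cp} and~\eqref{eq:poisson}, the measure $\pi^+$ is finite, with density
\[
 c_+ \Lambda e^{-\Lambda t} \sum_{k = 0}^\infty c_k(x) \frac{(\Lambda t)^k}{k!} .
\]
Fix $x > 0$ and $j \le n$. The function $\ph(r) = (-1)^j g^{(j)}(x + r)$ is an $(n - j)$-monotone exponential sum, and
\[
 (-1)^j c_k^{(j)}(x) = \ex[\ph(I_k) ; \, R_k = 0] = \lim_{\xi \to \infty} \xi a_k(\ph, e_\xi) .
\]
By Theorem~\ref{thm:rw}, this is an $(n - j)$-monotone sequence, and part~\ref{it:b} follows. The Lévy densities in part~\ref{it:a} are obtained by integrating the density of $\pi^+$ against $e^{-\xi x} dx$ or $e^{-\tau t} dt$, so they are $n$-monotone.

\emph{Step 2: parts~\ref{it:c} and~\ref{it:d} for simple processes.}
For the ratio and for $\kappa^+(\tau, \xi) \kappa^-(\tau, \eta)$, combine~\eqref{eq:cp}, Proposition~\ref{prop:rw} and Lemma~\ref{lem:poisson}. The remaining product is a constant multiple of
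\[
 \frac{K^+(s, \xi) K^-(s, \eta)}{s} = 1 - b_0 + \frac{\tau}{\Lambda} - \sum_{k = 0}^\infty b_{k + 1} s^{k + 1} ,
\]
and Lemma~\ref{lem:poisson} applies again.

\emph{Step 3: general processes.}
If $X_t$ is not killed, then parts~\ref{it:a}, \ref{it:c} and~\ref{it:d} follow from Lemma~\ref{lem:approx}. The expression
\[
 \kappa^+(\tau + 1, \xi) + \kappa^+(\tau, \xi + 1) - \kappa^+(\tau, \xi) - \kappa^+(\tau + 1, \xi + 1)
\]
is the Laplace transform of $(1 - e^{-t}) (1 - e^{-x}) \pi^+(dt, dx)$. By the continuity theorem, the measures $\pi^+$ of the approximating processes converge vaguely on $(0, \infty)^2$, which proves part~\ref{it:b}. Finally, killing at rate $c$ shifts the variable $\tau$ by $c$. Up to constants, this multiplies $\pi^+$ and the Lévy measures in the temporal variable by $e^{-c t}$, and all inequalities are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
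Again let $n$ be finite. By~\eqref{eq:will}, in the second part it is enough to take $h(x) = (y - x)_+^n$. Both functions in the theorem are then expectations of bounded continuous functions of $(\ul{X}_t, X_t, \ol{X}_t)$; for the first one this follows from continuity of shifts in $L^2$. By Lemma~\ref{lem:approx} we may assume that $X_t$ is simple. The two functions are now equal to $\hat{a}(t)$, with $a_k = a_k(\ph, \psi)$ and $a_k = \ex h(M_k)$, respectively. The first sequence is $n$-monotone by Theorem~\ref{thm:rw}. For the second one, conditioning on the first $k$ steps and reversing time, we get
\[
 \ex h(M_k) - \ex h(M_{k + 1}) = -\ex \int_0^\infty h'(M_k + r) g_0^+(M_k - S_k + r) dr = a_k(g_0^+, -h') .
\]
This sequence is $n$-monotone, and so $\ex h(M_k)$ is $(n + 1)$-monotone.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{it:s:a}]
One implication is contained in Theorem~\ref{thm:main}. For the other one, let $Y_t$ be the process $X_t$ without killing, and let $c$ be the killing rate. For $b > 0$, let $\kappa_b^-$ be the descending factor of $Y_t - b t$. By~\eqref{eq:f}, the substitution $x = b t$ and Frullani's integral,
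\[
 \phi_b(\tau) := \frac{\kappa_b^-(b \tau, 0)}{\kappa_b^-(b, 0)} = \tau e^{L(\tau)} , \qquad L(\tau) = \int_0^\infty (e^{-\tau x} - e^{-x}) \ell_b(x) dx ,
\]
where $\ell_b(x) = x^{-1} \pr(Y_{x / b} \ge x)$. Let $b \to \infty$. By~\cite[Corollary~8.9]{bib:s99}, $b \ell_b(x)$ converges to $\bar{\nu}(x) = \nu((x, \infty))$ for almost all $x > 0$, and by~\eqref{eq:moment},
\[
 \ell_b(x) \le \min\{x^{-1}, C b^{-1} (1 + x^{-2})\} .
\]
It follows that $L'(\tau) = O(b^{-1} \log b)$ locally uniformly in $\tau > 0$. Since $L(1) = 0$, also $L(\tau) \to 0$. Furthermore, by dominated convergence,
\[
 b L^{(j)}(\tau) \to (-1)^j \int_0^\infty x^j e^{-\tau x} \bar{\nu}(x) dx \qquad \text{for } j = 2, 3 .
\]
Consequently,
\[
 b \phi_b'''(\tau) = 3 b L''(\tau) + \tau b L'''(\tau) + o(1) \to \int_0^\infty (x^3 e^{-\tau x})' \, \bar{\nu}(x) dx = \int_{(0, \infty)} x^3 e^{-\tau x} \nu(dx) .
\]
If $\mu_b$ is the Lévy measure of the Bernstein function $\phi_b$, then $\phi_b'''$ is the Laplace transform of $x^3 \mu_b(dx)$. Hence $b e^{-c x / b} \mu_b(dx)$ converges vaguely on $(0, \infty)$ to $\nu(dx)$. These measures are dilated multiples of the Lévy measures of the descending ladder time processes of $X_t - b t$, so they are $n$-monotone by assumption. Thus $\nu$ is $n$-monotone on $(0, \infty)$. For the negative half-line we apply the same argument to $-X_t$.
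\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{it:s:b}]
Suppose that for some non-integer $\alpha > 0$ no such process exists. For $y, \xi > 0$ let $h_y(x) = (y - x)_+^{\alpha - 1}$ and $h_{y, \xi}(x) = \int_0^\infty e^{-\xi r} h_y(x + r) dr$, so that $0 \le h_{y, \xi} \le y^\alpha / \alpha$ on $[0, \infty)$. Consider the compound Poisson process $X_t$ with Lévy density $\eps h_y(x)$ for $x > 0$ and $\alpha h_1(-x)$ for $x < 0$. It has $\alpha$-monotone jumps. By~\eqref{eq:baxter}, \eqref{eq:cp} and~\eqref{eq:poisson}, the Lévy density of $\tau \mapsto \kappa^+(\tau, \xi)$ is a multiple of
\begin{equation}
\label{eq:frac}
 t \mapsto \ex[h_{y, \xi}(-X_t) ; \, \ol{X}_t = 0] ,
\end{equation}
and so this function is $\alpha$-monotone. As $\eps \to 0^+$, it converges boundedly to $\ex h_{y, \xi}(Y_t)$, where $Y_t$ is the compound Poisson subordinator with Lévy density $\alpha h_1$. The Laplace exponent of $Y_t$ is $\thet U(\thet)$, where
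\[
 U(\thet) = \int_0^1 e^{-\thet x} (1 - x)^\alpha dx .
\]

Let $\ph$ be a smooth probability density with compact support in $(0, \infty)$ and Laplace transform $\Phi$. Let $\psi$ be its Riemann--Liouville derivative of order $\alpha$, that is, the function with Laplace transform $\lambda^\alpha \Phi(\lambda)$. Then $\psi$ is continuous, it vanishes near $0$, and it is $O(t^{-\alpha - 1})$ at infinity. Moreover, $\int_0^\infty \psi(t) dt = 0$ and $\int_0^\infty \psi(t) (r - t)_+^{\alpha - 1} dt = \Gamma(\alpha) \ph(r) \ge 0$. Hence the integral of $\psi$ against~\eqref{eq:frac} is non-negative, and in the limit
\[
 \int_0^\infty \psi(t) \ex h_{y, \xi}(Y_t) dt \ge 0 \qquad \text{for all } y, \xi > 0 .
\]
The Laplace transform of the left-hand side with respect to $y$ is
\[
 \frac{\Gamma(\alpha)}{\thet^\alpha (\thet + \xi)} \int_0^\infty \psi(t) e^{-t \thet U(\thet)} dt = \frac{\Gamma(\alpha)}{\thet + \xi} \, U(\thet)^\alpha \Phi(\thet U(\thet)) .
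\]
We multiply this by $\xi$, let $\xi \to \infty$, and then let $\ph$ concentrate at $0$. It follows that $U^\alpha$ is completely monotone on $(0, \infty)$.

The function $U$ is entire and positive on $\R$, so $U^\alpha$ is holomorphic near $\R$. The abscissa of convergence of the Laplace transform of a non-negative measure, if finite, is a singular point~\cite[Theorem~II.5b]{bib:w41}. Therefore, $U^\alpha$ extends to an entire function $V$, and $V' / V = \alpha U' / U$. Since $U$ is of exponential type and $\thet U(\thet) \to 1$ as $\thet \to \infty$, Hadamard's theorem shows that $U$ has a complex zero. This zero is simple, because integration by parts gives $\thet U' + (\thet + \alpha + 1) U = 1$. The residue of $V' / V$ at this point is $\alpha$, so $\alpha$ is an integer, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{it:s:c}]
Let $X_t$ be the compound Poisson subordinator with rate $1$ and jump density $g(x) = n (1 - x)_+^{n - 1}$, $x > 0$, and let $F$ be the Laplace transform of $g$. Then $K^+(s, \xi) = 1 - s F(\xi)$. For $0 < \tau_1 < \tau_2 < 1 / n$ and $s_i = 1 / (1 + \tau_i)$,
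\[
 \frac{\kappa^+(\tau_1, \xi)}{\kappa^+(\tau_2, \xi)} = 1 - (s_1 - s_2) \sum_{k = 1}^\infty s_2^{k - 1} F(\xi)^k .
\]
The Lévy density of this function is a positive multiple of
\[
 g(x) + s_2 \, g * g(x) + \ldots = n + n^2 (s_2 - 1 + 1 / n) x + O(x^2) \qquad \text{as } x \to 0^+ .
\]
Since $s_2 > 1 - 1 / n$, it is not non-increasing.
\end{proof}

\section{Positivity of the alternants}
\label{sec:proof}

In this section we prove Lemma~\ref{lem:key}. We first replace the products of $b_l + c_l / z$ by monomials. Then we identify the alternant with an iterated divided difference of a product of linear factors, that is, with a double Schubert polynomial. The pipe dream formula provides the required expansion.

We begin by recalling the facts that we need. A permutation $u$ acts on functions of $x_1, x_2, \ldots$ by $u \Phi(x) = \Phi(x_{u(1)}, x_{u(2)}, \ldots)$. An inversion of $u$ is a pair $a < b$ with $u(a) > u(b)$, and $\ell(u)$ is the number of inversions. Let $s_i$ be the transposition of $i$ and $i + 1$, let $\partial_i \Phi = (\Phi - s_i \Phi) / (x_i - x_{i + 1})$, and let $\partial_u = \partial_{i_1} \cdots \partial_{i_l}$ for a reduced decomposition $u = s_{i_1} \cdots s_{i_l}$. In the Bruhat order, $u \le w$ if for each $m$ the increasing rearrangement of $u(1), \ldots, u(m)$ is termwise not greater than that of $w(1), \ldots, w(m)$. For a given $m$, this is equivalent to the opposite inequality for the rearrangements of the remaining values.

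The first three statements below can be found in~\cite{bib:m91}. The last one goes back to~\cite{bib:bb93,bib:fk96}; in the present form it is proved in~\cite[Theorem~1.1]{bib:kn19}.
\begin{enumerate}[label=\rm (S\arabic*)]
\item\label{it:s1} We have $\partial_w = \sum_{u \le w} r_u(x) \, u$, where the $r_u$ are rational functions, homogeneous of degree $-\ell(w)$, and $1 / r_w$ is the product of $x_{w(a)} - x_{w(b)}$ over the inversions $a < b$ of $w$.
\item\label{it:s2} The double Schubert polynomials $\sch_v(x; y)$ satisfy $\sch_{\mathrm{id}} = 1$. Furthermore, $\partial_u \sch_v = \sch_{v u^{-1}}$ if $\ell(v u^{-1}) = \ell(v) - \ell(u)$, and $\partial_u \sch_v = 0$ otherwise.
\item\label{it:s3} For every partition $k_1 \ge k_2 \ge \ldots$ there is a permutation $v$ such that the pairs $(a, v(b))$, for inversions $a < b$ of $v$, are exactly the pairs $(m, l)$ with $l \le k_m$. For this permutation, $\sch_v = \prod_m \prod_{l \le k_m} (x_m - y_l)$.
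\item\label{it:s4} The polynomial $\sch_v$ is the sum, over reduced pipe dreams for $v$, of the products of $x_i - y_l$ over all crossings $(i, l)$. A reduced pipe dream is a system of paths through the cells (row $i$, column $l$) of a quadrant. The $a$-th path enters row $a$ from the left, moves only to the right and upwards, and leaves through the top of column $v(a)$. Each cell contains either one crossing or two turns, and no two paths cross twice.
\end{enumerate}
Two paths that cross exactly once form an inversion. Since the paths are monotone, a crossing at $(i, l)$ in~\ref{it:s4} implies that
\begin{equation}
\label{eq:cross}
 v \text{ has an inversion } a < b \text{ with } a \ge i \text{ and } v(b) \ge l .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{Step 1: reduction to monomials.}
For integers $0 \le d_1 \le \ldots \le d_p$ and $L \ge 0$, let $\alt(d, L)$ be the alternant in which $E_r$ is replaced by
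\[
 z^{-d_r} \prod_{l \le \min\{\mu_r, L\}} \Bigl(b_l + \frac{c_l}{z}\Bigr) \prod_{l < r} \Bigl(\frac{1}{z} - \frac{1}{\alpha_l}\Bigr) .
\]
Thus $\alt = \alt(0, L)$ for large $L$. For $L \ge 1$, expand the factor $b_L + c_L / z$ in all columns that contain it. In each of the resulting terms, $d_r$ is replaced by $d_r + \delta_r$ with $\delta_r \in \{0, 1\}$, and the coefficient is a monomial in $b_L$, $c_L$ of degree at most $p$.

Suppose that $d_r + \delta_r > d_{r + 1} + \delta_{r + 1}$ for some $r$. Then $d_r = d_{r + 1}$, $\delta_r = 1$, $\delta_{r + 1} = 0$ and $\mu_{r + 1} \ge \mu_r \ge L$. The two columns therefore have the form $h(z) / z$ and $h(z) (1 / z - 1 / \alpha_r)$ for the same function $h$. Subtracting the second one from the first changes $\delta_r$ to $0$ and multiplies the coefficient by $1 / \alpha_r$. After finitely many such operations the exponents are non-decreasing. Hence $\alt(d, L)$ is a sum of alternants $\alt(d', L - 1)$ with coefficients of types (i) and (ii). By induction, it remains to expand $\alt(d, 0)$ into products of factors of types (i) and (iii).

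\emph{Step 2: the alternant as an operator.}
Let $\eps = 1$ if the point $\eta$ is present, and $\eps = 0$ otherwise. Put $N = p + \eps + q$, and let $x_1, \ldots, x_N$ be the points $\alpha_1, \ldots, \alpha_p, \eta, \beta_q, \ldots, \beta_1$, with $\eta$ omitted if $\eps = 0$. Define a permutation $w$ of $\{1, \ldots, N\}$, and polynomials $\Gamma_m$, by
\begin{align*}
 w(m) & = p + \eps + m , & \Gamma_m(z) & = \prod_{w(m) < l \le N} (z - x_l) && \text{if } m \le q , \\
 w(m) & = p + 1 , & \Gamma_m(z) & = 1 && \text{if } \eps = 1 \text{ and } m = q + 1 , \\
 w(m) & = m - q - \eps , & \Gamma_m(z) & = \prod_{l < w(m)} (x_l - z) && \text{if } m > q + \eps .
\end{align*}
Choose an integer $M \ge 0$ with $M \ge d_r + r$ for all $r$. In the same three cases let
\[
 k_m = M + \lambda_{q + 1 - m} , \qquad k_m = M , \qquad k_m = M + 1 - w(m) - d_{w(m)} ,
\]
and let $k_m = 0$ for $m > N$. This is a partition. Put $y_{M + l} = -\gamma_l$ for $1 \le l \le \lambda_q$, let all other $y_l$ be zero, and let $\Phi_0(x) = \prod_m \prod_{l \le k_m} (x_m - y_l)$.

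Multiply all columns of $\alt(d, 0)$ by $z^M$ and reverse their order. The $m$-th column becomes $\Gamma_m(z) \prod_{l \le k_m} (z - y_l)$, up to a monomial in the $1 / \alpha_l$. Expanding the determinant, we find that $\alt(d, 0)$ is a monomial of type (i) multiplied by $\op \Phi_0$, where
\[
 \op \Phi = \sum_u \frac{\prod_m \Gamma_m(x_{u(m)})}{\prod_{a < b} (x_{u(a)} - x_{u(b)})} \, u \Phi ,
\]
and $u$ runs over permutations of $\{1, \ldots, N\}$.

\emph{Step 3: we have $\op = \partial_w$.}
The operator $\op$ maps polynomials to polynomials. Indeed, if the coefficients of the $\Gamma_m$ are regarded as constants, then $\op \Phi$ is an antisymmetric polynomial divided by the Vandermonde determinant.

If the coefficient of $u$ in $\op$ is not zero, then $u(m) \le w(m)$ for $m \le q$ and $u(m) \ge w(m)$ for $m > q + \eps$. By the two forms of the definition of the Bruhat order, $u \le w$. A pair $a < b$ fails to be an inversion of $w$ exactly when $b \le q$ or $a > q + \eps$, and $\prod_m \Gamma_m(x_{w(m)})$ is the product of $x_{w(a)} - x_{w(b)}$ over these pairs. Hence all coefficients of $\op$ are homogeneous of degree $-\ell(w)$, and by~\ref{it:s1} the coefficient of $w$ is the same as in $\partial_w$.

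Since the expansion in~\ref{it:s1} is triangular, it follows that
\[
 \op = \partial_w + \sum_{u < w} f_u(x) \partial_u ,
\]
where $f_u$ is a rational function, homogeneous of negative degree $\ell(u) - \ell(w)$. Suppose that some $f_u$ is not zero, and choose such $u$ with minimal length. By~\ref{it:s2}, $\op \sch_u(x; 0) = f_u(x)$. Thus $f_u$ is a non-zero polynomial of negative degree, which is impossible.

\emph{Step 4: location of the crossings.}
Let $v_0$ be the permutation associated in~\ref{it:s3} with the partition $k_m$, so that $\Phi_0 = \sch_{v_0}$. By Step~3 and~\ref{it:s2}, $\op \Phi_0$ is either zero or $\sch_v$, where $v = v_0 w^{-1}$; here $w(m) = m$ for $m > N$. By~\ref{it:s4}, in the latter case $\op \Phi_0$ is a sum of products of $x_i - y_l$ over distinct cells $(i, l)$.

We now apply~\eqref{eq:cross}. Suppose that there is a crossing at $(i, l)$ with $i > p + \eps$, and let $a < b$ be the corresponding inversion of $v$. Since $w^{-1}$ is increasing on the integers greater than $p + \eps$, the pair $a' = w^{-1}(a)$, $b' = w^{-1}(b)$ is an inversion of $v_0$, and $a' \ge w^{-1}(i)$. By~\ref{it:s3},
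\[
 l \le v(b) = v_0(b') \le k_{a'} \le k_{w^{-1}(i)} .
\]
Hence there are no crossings in rows $i > N$, and in the row with $x_i = \beta_r$ all crossings satisfy $l \le M + \lambda_r$. There are also no crossings in columns $l > k_1$. Indeed, for indeterminate $y_l$, the polynomial $\partial_w \sch_{v_0}$ does not involve $y_l$ with $l > k_1$, and no cancellation occurs in~\ref{it:s4}, as one sees by replacing $y$ with $-y$.

Therefore, each term of $\op \Phi_0$ is a product of factors of type (iii), which come from the columns $l > M$, and of at most $M$ factors $x_i$ for every $i$, which come from the columns $l \le M$. The monomial in front of $\op \Phi_0$ in Step~2 contains $(x_1 \cdots x_N)^{-M}$, and together with the latter factors it forms a monomial of type (i). This completes the proof.
\end{proof}

\end{document}
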